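\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Sing}{Sing}

\title{Spectral edges without generic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Bloch varieties of periodic Schr\"odinger operators on $\ZZ^d$ without assuming that the potential is generic.
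The period lattice must satisfy an arithmetic condition, which holds for a positive proportion of all lattices and for almost all lattices of large prime index.
For every centrosymmetric potential, in every dimension, we prove that the spectral edges are attained at finitely many quasimomenta, and that all conclusions of the spectral edges conjecture hold when the $d$ hopping amplitudes are generic.
For every real potential with such a period lattice, we prove that the Bloch variety is normal if $d\geq3$ and that all Fermi varieties are normal if $d\geq4$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Gamma\subset\ZZ^d$ be a lattice of finite index $N$ and let $V\colon\ZZ^d\to\RR$ be $\Gamma$-periodic.
Given nonzero real \emph{amplitudes} $c=(c_1,\dotsc,c_d)$, consider the operator
\begin{equation}\label{Eq:H}
 (Hf)(x)\ =\ \sum_{j=1}^d c_j\bigl(f(x+e_j)+f(x-e_j)\bigr)\ +\ V(x)f(x).
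\end{equation}
Its spectrum is the union of the ranges of $N$ band functions, whose graphs form the real Bloch variety.
The boundary points of the spectrum are the \emph{spectral edges}.
The \emph{spectral edges conjecture}~\cite[Conj.~5.25]{Ku} predicts that each edge of a generic operator is attained by one band, at finitely many quasimomenta, and with nondegenerate Hessian.
These properties are needed to define effective masses, and they are hypotheses of many results about behavior near an edge.

For $-\Delta+V$ on $\RR^d$ with generic $V$, the first property is due to Klopp and Ralston~\cite{KR}, and the other two were recently proved by Tao and Yang~\cite{TY}.
For discrete operators, Do, Kuchment, and Sottile~\cite{DKS} introduced an approach through the complex critical points of the Bloch variety.
Faust and Sottile~\cite{FS} bounded the number of isolated critical points by the volume of a Newton polytope, showed that generic operators on dense graphs attain the bound when $d=2,3$, and combined this with computer calculations to verify the conjecture for certain $\ZZ^2$-periodic graphs.
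Further counts and further families of graphs appear in~\cite{FRS,FS2}.

These results treat the potential as generic.
They do not address a prescribed crystal, and symmetric crystals are not generic.
Much less is known for \emph{every} potential.
Filonov and Kachkovskiy~\cite{FK} proved that band extrema of planar elliptic operators are always isolated.
On $\ZZ^d$, the sets where band extrema are attained have dimension at most $d-2$ for coprime periods, by Liu's irreducibility theorem~\cite{Liu}, and more generally for non-divisible lattices~\cite{FK2}.
This gives finiteness only when $d=2$.

We prove finiteness in all dimensions for every potential that is \emph{centrosymmetric}, meaning that $V(x_0-x)=V(x)$ for some $x_0\in\ZZ^d$.
We assume that $\Gamma$ is \emph{in general position}.
This asks that finitely many explicit sums of roots of unity be nonzero (Section~\ref{S:GP}), and it involves neither $V$ nor $c$.
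By Theorem~\ref{Th:lattices}, it holds for all but a fraction $O_d(1/p)$ of the lattices of prime index $p$, and for a positive proportion of all lattices.
Set
\[
 \nu(N,d)\ \vcentcolon=\ \frac{2^d}{N}\sum_{i=0}^d 2^i\binom di\binom N{i+1}.
\]

\noindent{\bf Theorem A.} {\it
Let $\Gamma$ be in general position.
For all nonzero amplitudes and every centrosymmetric $V$, the complex Bloch variety has at most $\nu(N,d)$ critical points with one-dimensional eigenspace.
The real Bloch variety has at most $\nu(N,d)$ points over the spectral edges, whatever their eigenspaces.}\medskip

The critical points here are not assumed to be isolated; that is part of the conclusion.
Our second result gives nondegeneracy.
The potential stays fixed, and only the $d$ amplitudes vary, however large $N$ may be.\medskip

\noindent{\bf Theorem B.} {\it
Let $\Gamma$ be in general position.
For every centrosymmetric $V$ there is a nonzero polynomial $P_V$ in $d$ variables such that the following hold whenever $P_V(c)\neq0$.
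\begin{enumerate}
\item Each spectral edge is attained by a single band, at finitely many quasimomenta, with nondegenerate Hessian.
\item Every complex critical point at a simple eigenvalue is nondegenerate.
\end{enumerate}
Moreover, if $P_0(c)\neq0$, then for every centrosymmetric $V$ both statements hold for $\kappa V$, with finitely many exceptions $\kappa\in\RR$.}\medskip

\noindent{\bf Example.}
Some hypothesis on $\Gamma$ is necessary.
The checkerboard potential $V(x)=(-1)^{x_1+\dotsb+x_d}$ of~\cite{FK} is centrosymmetric, and its band functions are
\[
 \pm\sqrt{1+(2c_1\cos k_1+\dotsb+2c_d\cos k_d)^2}.
\]
For every $c$, the edges $\pm1$ are attained along a hypersurface.\hfill$\diamond$\medskip

Our third result needs no symmetry.
Irreducibility of Bloch and Fermi varieties has been studied since~\cite{GKT}; see~\cite{FLM,Liu}.
We control their singularities.\medskip

\noindent{\bf Theorem C.} {\it
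Let $\Gamma$ be in general position and let $V$ be any real potential whose lattice of periods is exactly $\Gamma$.
If $d\geq3$, the Bloch variety is normal, and bands touch only in codimension at least two.
If $d\geq4$, every Fermi variety is normal, and band extrema are attained on sets of dimension at most $d-3$.}\medskip

From~\cite{DKS,FS} we take the plan of compactifying the critical point equations, excluding solutions at infinity, and exhibiting one operator with the maximal number of regular solutions.
The description of the Bloch variety at infinity by hyperplanes is as in~\cite{GKT,Liu}.
The new step is to keep the eigenvector among the unknowns and use that the Floquet matrix of a centrosymmetric potential is symmetric.
The resulting system never has solutions at infinity.
Its solutions can also all be regular for $V=0$, although that Bloch variety is highly singular.
Thus the free operator can replace the computer calculation, and it lies on every line $\{\kappa V\}$.

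Section~\ref{S:one} sets up the equations.
Theorems A, B, and C are proved in Sections~\ref{S:A}, \ref{S:B}, and~\ref{S:C}.
Section~\ref{S:lattices} constructs lattices in general position.

\section{Periodic operators on $\ZZ^d$}\label{S:one}

\subsection{Floquet theory}
Let $\TT$ be the unit circle and let
\[
 G\ \vcentcolon=\ \{\rho\in\TT^d\mid \rho^\gamma=1\text{ for all }\gamma\in\Gamma\}
\]
be the character group of $\ZZ^d/\Gamma$.
Write $V(x)=\sum_{\rho\in G}v_\rho\rho^x$.
For $z\in(\CC^\times)^d$, the operator~\eqref{Eq:H} acts on the functions $z^x\sum_\rho\psi_\rho\rho^x$ through the matrix
\[
 H(z)\ =\ \diag\Bigl(\sum_{j=1}^dc_j\bigl(\rho_jz_j+\rho_j^{-1}z_j^{-1}\bigr)\Bigr)_{\rho\in G}+\widehat V,
 \qquad \widehat V\ \vcentcolon=\ (v_{\rho/\sigma})_{\rho,\sigma\in G}.
\]
For $z=e^{ik}\in\TT^d$ this matrix is Hermitian, and its ordered eigenvalues are the band functions.

Put $D(z,\lambda)\vcentcolon=\det(H(z)-\lambda)$.
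The group $G$ acts freely on $z$ by multiplication, and this conjugates $H(z)$ by permutation matrices.
The \emph{Bloch variety} is the quotient by $G$ of the hypersurface $D=0$ in $(\CC^\times)^d\times\CC$.
Fixing $\lambda$ gives a \emph{Fermi variety}.
Both carry the scheme structure defined by $D$.
As the action is free, we work in the coordinates $z$ and divide by $N$ when counting.
As in~\cite{FS}, a \emph{critical point} is a solution of $D=\partial_{z_1}D=\dotsb=\partial_{z_d}D=0$.

\subsection{Lattices in general position}\label{S:GP}
Let $\calE\vcentcolon=\{0,\pm e_1,\dotsc,\pm e_d\}$.
For lists $E\subset\calE$ and $S\subset G$ of equal length and without repetition, write
\[
 [E\mid S]\ \vcentcolon=\ \det(\rho^e)_{e\in E,\,\rho\in S}.
\]
A set $F\subset\calE\smallsetminus\{0\}$ is \emph{one-sided} if $F\cap(-F)=\emptyset$.
We say that $\Gamma$ is \emph{in general position} if
\begin{equation}\tag{G1}
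 [E\mid S]\neq0\qquad\text{for all }E,S,
\end{equation}
and if, for each $j$, each one-sided $F$ disjoint from $\{\pm e_j\}$, and each $S$ with $|S|=|F|+1$,
\begin{align}
 \sum_{g=\pm e_j}\frac{[F,0,g\mid S,\sigma]}{[F,g\mid S]}&\neq0\qquad\text{for all }\sigma\in G\smallsetminus S,\tag{G2}\\
 \sum_{g=\pm e_j}\frac{[F\smallsetminus f,0,g\mid S]}{[F,g\mid S]}&\neq0\qquad\text{for all }f\in F.\tag{G3}
\end{align}
The orderings of $F$ and $S$ affect only overall signs.

\begin{Remark}
Theorems A and C use only (G1).
By Chebotar\"ev's theorem~\cite{SL}, every minor of the Fourier matrix of prime order is nonzero.
Hence (G1) holds whenever $N$ is prime and the elements of $\calE$ are distinct modulo $\Gamma$.\hfill$\diamond$
\end{Remark}

\subsection{Stationary states}
Assume (G1).
Then $N$ is odd, as a character $\rho$ of order two has $[e_1,-e_1\mid 1,\rho]=0$.
A centrosymmetric potential therefore becomes even after a translation, and we assume that this has been done.
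Then $v_\rho=v_{1/\rho}$, so $H(z)$ is a symmetric matrix for every $z$.
It is real when $z\in\TT^d$.

A \emph{stationary state} is a solution $(z,\lambda,[\psi])\in(\CC^\times)^d\times\CC\times\PP^{N-1}$ of
\begin{equation}\label{Eq:SS}
 (H(z)-\lambda)\psi=0,\qquad \psi^T\,z_j\partial_{z_j}H(z)\,\psi=0\quad(j=1,\dotsc,d).
\end{equation}
These are $N+d$ equations on a manifold of dimension $N+d$.
A solution of a square system is \emph{regular} if the Jacobian is invertible there.
In~\eqref{Eq:SS} we also allow $c\in(\CC^\times)^d$ and complex even $V$.

\begin{Proposition}\label{P:SS}
Let $V$ be even and let $K=\ker(H(z)-\lambda)$.
\begin{enumerate}
\item If $K=\CC\psi$ is one-dimensional, then $(z,\lambda)$ is a critical point if and only if $(z,\lambda,[\psi])$ is stationary.
\item If moreover $\lambda$ is a simple root of $D(z,\cdot)$, the critical point is nondegenerate if and only if the stationary state is regular.
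\item If $c$ and $V$ are real, $z\in\TT^d$, and $\lambda$ is a spectral edge, then every nonzero real $\psi\in K$ gives a stationary state.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (1), the adjugate of $H(z)-\lambda$ is a nonzero multiple of $\psi\psi^T$.
Thus $\partial_{z_j}D$ is the same multiple of $\psi^T\partial_{z_j}H\psi$.

In (2), the eigenvalue equations transversally cut out the graph of holomorphic functions $\lambda(z),[\psi(z)]$, and $\psi^T\psi\neq0$.
On this graph the remaining equations are $(\psi^T\psi)\,z_j\partial_{z_j}\lambda=0$.
Their Jacobian at a solution is invertible exactly when the Hessian of $\lambda$ is.

For (3), suppose that $\psi^T\partial_{k_j}H\psi\neq0$.
Then the compression of the Hermitian matrix $\partial_{k_j}H$ to $K$ has a nonzero eigenvalue.
By analytic perturbation theory in $k_j$, an eigenvalue of $H(e^{ik})$ passes through $\lambda$ with nonzero slope.
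So $\lambda$ is interior to the spectrum.
\end{proof}

\section{Counting stationary states}\label{S:A}

\subsection{A compactification}
Give $\PP^{2d+1}$ the coordinates $t$ and $u_e$ for $e\in\calE$, and set
\[
 X\ \vcentcolon=\ \{u_{e_j}u_{-e_j}=c_j^2t^2\ \text{ for }j=1,\dotsc,d\}.
\]
The formulas $u_{\pm e_j}=c_jz_j^{\pm1}t$ and $u_0=-\lambda t$ identify $X\cap\{t\neq0\}$ with $(\CC^\times)^d\times\CC$.
The set $X\cap\{t=0\}$ is a union of $2^d$ coordinate subspaces of dimension $d$, which we call \emph{facets}.
Hence $X$ is an irreducible complete intersection of dimension $d+1$ and degree $2^d$.
Put
\[
 x_\rho\ \vcentcolon=\ \sum_{e\in\calE}u_e\rho^e,\qquad
 I_j(\chi,\psi)\ \vcentcolon=\ \sum_{\rho\in G}\chi_\rho\psi_\rho\bigl(u_{e_j}\rho_j-u_{-e_j}\rho_j^{-1}\bigr).
\]
Then $t(H(z)-\lambda)=\diag(x_\rho)+t\widehat V$ and $t\,\chi^Tz_j\partial_{z_j}H\psi=I_j(\chi,\psi)$.

\begin{Lemma}\label{L:infinity}
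Assume {\rm(G1)}.
At a point of $X$ with $t=0$, let $\chi,\psi$ be null vectors of $\diag(x_\rho)$ with $I_j(\chi,\psi)=0$ for all $j$.
Then $\chi_\rho\psi_\rho=0$ for every $\rho$.
\end{Lemma}

\begin{proof}
Let $S=\{\rho\mid x_\rho=0\}$ and $E=\{e\neq0\mid u_e\neq0\}$.
The nonzero vector $u$ is supported on $E\cup\{0\}$ and is annihilated by the forms $x_\rho$ with $\rho\in S$.
By (G1), $|S|\leq|E|$.
Since $t=0$, the set $E$ is one-sided, so the equations $I_j=0$ give
\[
 \sum_{\rho\in S}\chi_\rho\psi_\rho\,\rho^e=0\qquad(e\in E).
\]
By (G1) again, this linear system in the products $\chi_\rho\psi_\rho$ has rank $|S|$.
\end{proof}

\subsection{The bound}

\begin{Theorem}\label{Th:count}
Assume {\rm(G1)}.
For any $c\in(\CC^\times)^d$ and any complex even $V$, the set of stationary states has at most $N\nu(N,d)$ irreducible components, and $(z,\lambda)$ is constant on each.
\end{Theorem}

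\begin{proof}
On $X\times\PP^{N-1}$ the equations~\eqref{Eq:SS} extend to
\[
 I_j(\psi,\psi)=0\quad(j=1,\dotsc,d),\qquad (\diag(x_\rho)+t\widehat V)\psi=0.
\]
Lemma~\ref{L:infinity} with $\chi=\psi$ shows that no solution has $t=0$.
The image in $X$ of a component is thus an irreducible projective variety inside an affine variety, which is a point.

We count components by B\'ezout's argument, allowing for excess intersection (compare~\cite[Ch.~12]{Fu}).
Let $n=N+d$ and let $h_1,h_2$ be the hyperplane classes of the two factors.
The equations have classes
\[
 L_1=\dotsb=L_d=h_1+2h_2,\qquad L_{d+1}=\dotsb=L_n=h_1+h_2.
\]
These are ample, and $L_i-L_{i'}$ is nef for $i\leq i'$.
Give an irreducible $k$-dimensional subvariety $Z$ the weight $Z\cdot L_{n-k+1}\dotsb L_n$, a positive integer.

Impose the equations in order.
Before step $i$, each component $Z$ has dimension $k\geq n-i+1$.
If the $i$th equation vanishes on $Z$, we keep $Z$.
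Otherwise we replace it by components of total weight at most $Z\cdot L_i\cdot L_{n-k+2}\dotsb L_n$.
This is at most the weight of $Z$, because $n-k+1\leq i$.
The final number of components is therefore at most
\[
 (h_1+2h_2)^d(h_1+h_2)^N\ =\ 2^d\sum_{i=0}^d2^i\binom di\binom N{i+1},
\]
where we used $h_1^{d+1}h_2^{N-1}=2^d$.
\end{proof}

Theorem A follows from Theorem~\ref{Th:count} and parts (1) and (3) of Proposition~\ref{P:SS}, after dividing by the free action of $G$.

\section{Proof of Theorem B}\label{S:B}

In this section $\Gamma$ is in general position.
We show that the free operator with generic amplitudes has $N\nu(N,d)$ regular stationary states.
When $V=0$, a stationary state with support $S\subset G$ is a critical point of $\lambda$ on the intersection of the sheets $x_\rho=0$, $\rho\in S$, with Lagrange multipliers $\pi_\rho=\psi_\rho^2$.
We construct these by switching on the amplitudes one at a time.

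\subsection{Auxiliary systems}
Let $J\subset\{1,\dotsc,d\}$ be nonempty, let $F$ be one-sided and disjoint from $\{\pm e_j\mid j\in J\}$, and let $S\subset G$ be nonempty.
The system $\Sigma(J,F,S)$ has as unknowns a point $[\pi]\in\PP(\CC^S)$ and a vector $u\in\CC^{\calE}$ supported on $\{0\}\cup F\cup\{\pm e_j\mid j\in J\}$.
With $x_\rho=\sum_eu_e\rho^e$ as before and $w_e\vcentcolon=\sum_{\rho\in S}\pi_\rho\rho^e$, its equations are
\begin{gather*}
 x_\rho=0\quad(\rho\in S),\qquad w_f=0\quad(f\in F),\\
 u_{e_j}w_{e_j}=u_{-e_j}w_{-e_j},\qquad u_{e_j}u_{-e_j}=c_j^2\qquad(j\in J).
\end{gather*}
This is a square system.
Call $g=\pm e_i$ \emph{unused} if $i\notin J$ and neither $g$ nor $-g$ lies in $F$.
A solution is \emph{strict} if it is regular and all of the following are nonzero:
\[
 \pi_\rho\ (\rho\in S),\qquad x_\sigma\ (\sigma\notin S),\qquad u_f\ (f\in F),\qquad w_g\ (g\text{ unused}).
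\]

\begin{Lemma}\label{L:strict}
Let $r=|S|-|F|$.
For some nonzero complex $(c_j)_{j\in J}$, and in fact for all in a nonempty Zariski open set, $\Sigma(J,F,S)$ has at least $2^{|J|}\binom{|J|}{r-1}$ strict solutions.
\end{Lemma}

\begin{proof}
The set of nonzero amplitudes with at least a given number of strict solutions is constructible.
It is open in the classical topology by the implicit function theorem, and so it is Zariski open.
We prove that it is nonempty by induction on $|J|$.

Let $J=\{j\}$ and $e=e_j$.
We must find two strict solutions when $r=1$ and when $r=2$.

Suppose that $r=1$.
By (G1), the equations $w_f=0$ determine $[\pi]$, and every $\pi_\rho$ is nonzero.
We may scale $\pi$ so that $w_g=[F,g\mid S]$ for $g\notin F$, and these are nonzero.
The last two equations give $u_{\pm e}=s/w_{\pm e}$ with $s^2=c_j^2w_ew_{-e}$.
The equations $x_\rho=0$ then determine $u_0$ and the $u_f$, since $[F,0\mid S]\neq0$.
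There are exactly two solutions, and both are regular.
By Cramer's rule,
\[
 x_\sigma=\frac{s}{[F,0\mid S]}\sum_{g=\pm e}\frac{[F,0,g\mid S,\sigma]}{[F,g\mid S]},\qquad
 u_f=\frac{\pm s}{[F,0\mid S]}\sum_{g=\pm e}\frac{[F\smallsetminus f,0,g\mid S]}{[F,g\mid S]}.
\]
So both solutions are strict, by (G2) and (G3).

Suppose that $r=2$.
By (G1), the equations $x_\rho=0$ determine $u$ up to scale, its $|S|+1$ coordinates are nonzero, and $x_\sigma\neq0$ for $\sigma\notin S$.
The equation $u_eu_{-e}=c_j^2$ allows two scales.
The forms $w_f$ and $w_{\pm e}$ are a basis of the dual of $\CC^S$, so the remaining $|S|-1$ equations are independent and determine $[\pi]$.
This gives two regular solutions.
If some $\pi_\rho$ vanished, we would have a solution of $\Sigma(J,F,S\smallsetminus\rho)$ with $x_\rho=0$.
If $w_g$ vanished for an unused $g$, we would have a solution of $\Sigma(J,F\cup\{g\},S)$ with $u_g=0$.
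Both contradict the case $r=1$.

Now let $J=J'\sqcup\{j\}$ with $J'\neq\emptyset$.
Fix $(c_i)_{i\in J'}$ for which the lemma holds for all of the finitely many systems with index set $J'$.
For small $c_j\neq0$ we construct solutions of two kinds.

First take a strict solution of $\Sigma(J',F,S)$.
Substitute $u_{\pm e_j}=c_jy^{\pm1}$ in $\Sigma(J,F,S)$, so that the equations with index $j$ reduce to $y^2w_{e_j}=w_{-e_j}$.
At $c_j=0$ the other equations are those of $\Sigma(J',F,S)$.
As $\pm e_j$ are unused in that system, there are two regular solutions with $y\neq0$.
They persist for small $c_j$.

Next take a strict solution of $\Sigma(J',F\cup\{e\},S)$, where $e=e_j$ or $e=-e_j$.
It has $u_e\neq0$.
Substitute $u_{-e}=c_j^2/u_e$ in $\Sigma(J,F,S)$, so that the equations with index $j$ reduce to $w_e=c_j^2w_{-e}/u_e^2$.
At $c_j=0$ we recover $\Sigma(J',F\cup\{e\},S)$, so this solution also persists.

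All these solutions are strict by continuity.
They are distinct, because they have different limits $(u,[\pi])$ as $c_j\to0$, or else different limits of $y$.
Their number is at least
\[
 2\cdot2^{|J'|}\binom{|J'|}{r-1}+2\cdot2^{|J'|}\binom{|J'|}{r-2}\ =\ 2^{|J|}\binom{|J|}{r-1}.\qedhere
\]
\end{proof}

\subsection{From the free operator to every even potential}
Call $(c,V)$ \emph{good} if~\eqref{Eq:SS} has $N\nu(N,d)$ regular solutions.
By Theorem~\ref{Th:count}, it then has no other solutions.
As in the proof of Lemma~\ref{L:strict}, the good pairs form a Zariski open subset of $(\CC^\times)^d\times\{\text{complex even potentials}\}$.

\begin{Theorem}\label{Th:good}
For every even $V$, the pair $(c,V)$ is good for all $c$ in a nonempty Zariski open set.
If $(c,0)$ is good, then $(c,\kappa V)$ is good for all but finitely many $\kappa\in\CC$.
\end{Theorem}

\begin{proof}
Choose $c$ so that Lemma~\ref{L:strict} holds for every system $\Sigma(\{1,\dotsc,d\},\emptyset,S)$.
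A strict solution gives $2^{|S|-1}$ stationary states for $V=0$, by taking $\psi_\rho=\pm\sqrt{\pi_\rho}$ on $S$ and $\psi_\sigma=0$ elsewhere.
Near such a state, the equation $x_\rho\psi_\rho=0$ is a unit times $x_\rho=0$ if $\rho\in S$, and a unit times $\psi_\rho=0$ if $\rho\notin S$.
Squaring the nonzero coordinates is a local isomorphism, so the state is regular.
Summing over $S$, we obtain
\[
 \sum_{r=1}^{d+1}\binom Nr\,2^{r-1}\cdot2^d\binom d{r-1}\ =\ N\nu(N,d)
\]
distinct regular states.
Thus $(c,0)$ is good.

Whenever $(c,0)$ is good, the set of $\kappa$ for which $(c,\kappa V)$ is good is Zariski open in $\CC$ and contains $0$.
It is therefore cofinite.
For a nonzero $\kappa$ in this set, dividing the operator by $\kappa$ shows that $(c/\kappa,V)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $P_V$ be a nonzero polynomial that vanishes at every $c$ for which $(c,V)$ is not good.
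By Theorem~\ref{Th:good}, it suffices to prove (1) and (2) for good real pairs.
Statement (2) follows from Proposition~\ref{P:SS}(1) and (2).
As there are finitely many stationary states, Proposition~\ref{P:SS}(3) shows that an edge is attained at finitely many $z\in\TT^d$ and is a simple eigenvalue at each.
The Hessians there are nondegenerate by (2).
Finally, the number of eigenvalues below a point of the adjacent gap does not depend on $z$, so the edge is always attained by the same band.
\end{proof}

\section{Singularities of Bloch and Fermi varieties}\label{S:C}

Here we assume (G1), and $V$ is real with lattice of periods exactly $\Gamma$.
Thus $v_{1/\rho}=\overline{v_\rho}$, and the characters $\rho$ with $v_\rho\neq0$ generate $G$.

We treat both parts of Theorem C together.
For the Bloch variety put $X'=X$ and $n=d$.
For the Fermi variety at $\lambda\in\CC$ put $X'=X\cap\{u_0=-\lambda t\}$ and $n=d-1$.
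In both cases $\dim X'=n+1$, the facets of $X'$ are projective spaces of dimension $n$, and $n\geq3$.
By (G1), any $n+1$ or fewer among the forms $x_\rho$ and the coordinates of a facet are linearly independent on that facet.
For $\rho\neq\sigma$, the \emph{wall} $W(\rho,\sigma)$ of a facet is its subspace $x_\rho=x_\sigma=0$, of dimension $n-2$.

By Serre's criterion, a hypersurface whose singular locus has codimension at least two is normal.
Suppose then, for a contradiction, that $D$ and its differential on $X'\cap\{t\neq0\}$ vanish on an irreducible variety of dimension at least $n-1$.
Let $Y$ be its closure in $X'$.

\begin{Lemma}\label{L:wall}
We have $\dim Y=n-1$, and $Y$ contains a wall.
\end{Lemma}

\begin{proof}
At a singular point, either $H(z)-\lambda$ has corank at least two, or its adjugate is $\psi\chi^T\neq0$ with $I_j(\chi,\psi)=0$ for all $j$.
Let singular points converge to a point with $t=0$, and pass to a subsequence.
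In the first case $\diag(x_\rho)$ has corank at least two in the limit.
The same holds in the second case, since unit limits of $\chi$ and $\psi$ have disjoint supports by Lemma~\ref{L:infinity}.
Hence $Y\cap\{t=0\}$, which has dimension $\dim Y-1\geq n-2$, lies in the union of the walls.
\end{proof}

Fix a facet having a wall contained in $Y$.
Let $S\subset G$ have two or three elements.
At a general point of the facet where $x_\rho=0$ for $\rho\in S$, no other $x_\sigma$ and no coordinate of the facet vanishes.
The variety $X'$ is smooth there.
In an affine chart, $t$ and $\xi_\rho\vcentcolon=x_\rho+tv_1$ for $\rho\in S$ are part of a system of local coordinates.
Taking a Schur complement, the closure of our hypersurface is locally defined by
\begin{equation}\label{Eq:local}
 f\ =\ \det\bigl(\diag(\xi_\rho)_{\rho\in S}+tA+t^2R\bigr),
\end{equation}
where $R$ is holomorphic and $A$ is the off-diagonal part of $(v_{\rho/\sigma})_{\rho,\sigma\in S}$.
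Both $f$ and $df$ vanish on $Y$.

\begin{Lemma}\label{L:spread}
Suppose that $W(\rho,\sigma)\subset Y$.
\begin{enumerate}
\item We have $v_{\rho/\sigma}=0$.
\item If $\rho'\notin\{\rho,\sigma\}$ and $v_{\rho'/\rho}\neq0$, then $W(\rho',\sigma)\subset Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take $S=\{\rho,\sigma\}$.
Then $f-\xi_\rho\xi_\sigma$ is divisible by $t^2$, so $df=0$ forces $\xi_\rho,\xi_\sigma=O(t^2)$ on $Y$.
Now~\eqref{Eq:local} gives $0=f=-|v_{\rho/\sigma}|^2t^2+O(t^3)$ on $Y$.
Points with $t\neq0$ are dense in $Y$, so $v_{\rho/\sigma}=0$.

(2) Take $S=\{\rho,\sigma,\rho'\}$, and write $\xi_1,\xi_2,\xi_3$ for the corresponding coordinates.
Locally, $Z\vcentcolon=\{t=\xi_1=\xi_2=\xi_3=0\}$ is a ball of dimension $n-3$.
Blow up $Z$, and let $\widetilde f$ and $\widetilde Y$ be the strict transforms.
Again $\widetilde f$ and $d\widetilde f$ vanish on $\widetilde Y$.
By (1), the restriction of $\widetilde f$ to the exceptional divisor $\PP^3\times Z$ is the cubic
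\[
 K\ =\ \xi_1\xi_2\xi_3-t^2(\alpha\xi_2+\beta\xi_1),\qquad
 \alpha=|v_{\rho'/\rho}|^2\neq0,\quad \beta=|v_{\rho'/\sigma}|^2.
\]
The intersection of $\widetilde Y$ with this divisor is nonempty, has pure dimension $n-2$, and lies in $\Sing(K)\times Z$.
Hence $\Sing(K)$ contains a curve.

On $\Sing(K)$ we have $\xi_1\xi_2=0$, $\xi_2\xi_3=\beta t^2$, and $\xi_1\xi_3=\alpha t^2$.
If $\beta\neq0$, these force $t=0$ and leave three points.
So $\beta=0$, and the only curve in $\Sing(K)$ is the smooth conic
\[
 C\ =\ \{\xi_2=0,\ \xi_1\xi_3=\alpha t^2\}.
\]
It follows that $\widetilde Y\supset C\times Z$.

The conic contains the point $t=\xi_2=\xi_3=0$.
Near it, use the chart $t=\xi_1\tau$, $\xi_2=\xi_1\eta_2$, $\xi_3=\xi_1\eta_3$.
By~\eqref{Eq:local}, $\widetilde f-\eta_2\eta_3$ is divisible by $\tau^2$.
The equations $\partial_{\eta_2}\widetilde f=\partial_{\eta_3}\widetilde f=0$ therefore define a smooth germ of dimension $n-1$ that contains $\{\tau=\eta_2=\eta_3=0\}$.
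This germ contains the germ of $\widetilde Y$, which has the same dimension, so the two coincide.
Blowing down, $Y$ contains a nonempty open subset of $W(\rho',\sigma)$, and hence all of it.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{L:wall}, $Y$ contains some $W(\rho,\sigma)$.
Since the support of $v$ generates $G$, there are distinct characters $\rho=\rho^{(0)},\rho^{(1)},\dotsc,\rho^{(m)}=\sigma$ whose successive quotients lie in that support.
Repeated use of Lemma~\ref{L:spread}(2) gives $W(\rho^{(m-1)},\sigma)\subset Y$, which contradicts Lemma~\ref{L:spread}(1).
Thus the singular locus has dimension at most $n-2$, and the hypersurface is normal.

The manifold $\TT^d\times\RR$ is totally real, so it meets a complex variety of dimension $n-2$ in real dimension at most $n-2$.
A point where two bands touch has corank at least two, and so is singular on the Bloch variety.
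At an extremum of a band function, the eigenvalue is either multiple, or simple with zero gradient.
In both cases the point is singular on its Fermi variety.
This gives the bounds $d-2$ and $d-3$.
\end{proof}

\section{Existence of lattices in general position}\label{S:lattices}

For $a\in\ZZ^d$, let $\Gamma(a,N)\vcentcolon=\{x\in\ZZ^d\mid a\cdot x\equiv0\bmod N\}$.

\begin{Theorem}\label{Th:lattices}
There is a nonzero $\Phi\in\ZZ[a_1,\dotsc,a_d]$, depending only on $d$, such that $\Gamma(a,N)$ has index $N$ and is in general position whenever $N$ is squarefree and coprime to $\Phi(a)$.
In particular, general position holds for all but a fraction $O_d(1/p)$ of the lattices of prime index $p$, and for a positive proportion of all lattices when they are ordered by index.
\end{Theorem}

Let $\zeta=e^{2\pi i/N}$.
When $\Gamma(a,N)$ has index $N$, its characters are given by $\rho^e=\zeta^{m(a\cdot e)}$ with $m\in\ZZ/N$.
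We first prove (G1)--(G3) with real exponentials in place of these roots of unity.
We then transfer the result, in the spirit of rectification in additive number theory~\cite{BLR}.

\subsection{A real model}
Fix $\alpha\in\RR^d$ with algebraically independent coordinates, and identify $e\in\calE$ with the real number $\alpha\cdot e$.

\begin{Lemma}\label{L:real}
In {\rm(G1)--(G3)}, replace the characters by distinct real numbers $y$, and $\rho^e$ by $\exp(sey)$.
None of the resulting functions of $s$ vanishes identically.
\end{Lemma}

\begin{proof}
For $x\in\RR^n$, let $\bar x$ be its mean, $\var(x)=\sum_i(x_i-\bar x)^2$, and $\Delta(x)=\prod_{i<j}(x_j-x_i)$.
As $s\to0$,
\begin{equation}\label{Eq:exp}
 \det\bigl(\exp(sx_iy_j)\bigr)=C_n\,s^{\binom n2}\Delta(x)\Delta(y)
 \exp\Bigl(sn\bar x\bar y+s^2\,\frac{\var(x)\var(y)}{2(n^2-1)}+O(s^3)\Bigr),
\end{equation}
where $C_n>0$ and the $s^2$ term is absent for $n=1$.
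To see this standard expansion, first center $x$ and $y$, which extracts the factor $\exp(sn\bar x\bar y)$.
The Cauchy--Binet formula then writes the determinant as
\[
 s^{\binom n2}\Delta(x)\Delta(y)\sum_\mu \frac{s^{|\mu|}S_\mu(x)S_\mu(y)}{\prod_i(\mu_i+n-i)!},
\]
a sum of Schur polynomials over partitions with at most $n$ parts.
For centered vectors, $S_{(1)}=0$ and $S_{(2)}=-S_{(1,1)}=\frac12\var$, which gives~\eqref{Eq:exp}.

The case of (G1) is immediate.
In (G3), the term with index $g$ tends to a nonzero constant, independent of $g$, times $g/(g-f)$.
With $e=e_j$, the sum of $g/(g-f)$ over $g=\pm e$ is $2e^2/(e^2-f^2)\neq0$.

For (G2), let $n=|S|$, let $y$ and $y'$ be the real vectors that replace $S$ and $(S,\sigma)$, and let $T=\sum_{f\in F}f$.
By~\eqref{Eq:exp}, the term with index $g$ is $Cs^n\,g\exp\theta_g(s)$, where $C\neq0$ is independent of $g$ and $\theta_g(0)=0$.
So we must show that $\theta_e\not\equiv\theta_{-e}$.
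The coefficient of $s$ in $\theta_e-\theta_{-e}$ is $2e(\bar y'-\bar y)$.

Suppose that this vanishes.
The new entry of $y'$ then equals $\bar y$.
As the entries are distinct, $n\geq2$ and $\var(y')=\var(y)>0$.
Also $T\neq0$, since $F$ is nonempty and one-sided.
The parts of $\var(F,g)$ and $\var(F,0,g)$ that are odd in $g$ are $-2Tg/n$ and $-2Tg/(n+1)$.
Hence the coefficient of $s^2$ in $\theta_e-\theta_{-e}$ is
\[
 \frac{2\,Te\var(y)}{n(n+1)}\Bigl(\frac1{n-1}-\frac1{n+2}\Bigr)\ \neq\ 0.\qedhere
\]
\end{proof}

\subsection{Transfer to roots of unity}

\begin{proof}[Proof of Theorem~\ref{Th:lattices}]
After clearing denominators, each condition reads
\begin{equation}\label{Eq:sum}
 \sum_{i=1}^M k_i\,\zeta^{\ell_i(a,m)}\ \neq\ 0\qquad\text{for all }m\in(\ZZ/N)^r\text{ with distinct entries},
\end{equation}
where $k_i\in\ZZ$ and the $\ell_i$ are integral bilinear forms.
The data $(r,k_i,\ell_i)$ range over a finite list that depends only on $d$.
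We treat one condition, and take $\Phi$ to be the product of the resulting polynomials.

Regard all differences $\ell_i-\ell_{i'}$ and $m_i-m_{i'}$ as linear forms in $m$ with coefficients in $\ZZ[a]$.
Let $\Phi$ be $M!\,a_1$ times the product of all minors of their coefficient matrix that are not the zero polynomial.
Let $N$ be squarefree and coprime to $\Phi(a)$.
For each prime $p\mid N$, these forms define the same matroid over $\ZZ/p$ at $a$ as they do over $\RR$ at $\alpha$.

Given $m$ with distinct entries, the forms that vanish at $m$ modulo $p$ are a flat of this matroid.
Those that vanish modulo $N$ are an intersection of flats, hence a flat.
So there is $y\in\RR^r$ at which exactly the same forms vanish.
Its entries are distinct, and $\ell_i(\alpha,y)=\ell_{i'}(\alpha,y)$ if and only if $\ell_i(a,m)\equiv\ell_{i'}(a,m)\bmod N$.
By Lemma~\ref{L:real}, collecting equal exponents in~\eqref{Eq:sum} leaves a nontrivial integer combination of at most $M$ distinct $N$th roots of unity.

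Every prime factor of $N$ exceeds $M$, so such a combination is nonzero (compare~\cite{Mann}).
Indeed, write $N=pN'$ and group the terms by their $p$th root of unity factor.
In a linear relation among the $p$th roots of unity over $\QQ(e^{2\pi i/N'})$, all $p$ coefficients are equal.
One of our groups is empty, so every group would sum to zero, and we conclude by induction on the number of prime factors.

It remains to count.
The lattices of prime index $p$ correspond to the points $[a]$ of $\PP^{d-1}(\ZZ/p)$, and $\Phi$ has $O_d(p^{d-1})$ zeros modulo $p$.
So the number $\varphi(p)$ of lattices obtained above is $p^{d-1}(1+O_d(1/p))$.
By the Chinese remainder theorem, we obtain $\varphi(N)=\prod_{p\mid N}\varphi(p)$ lattices of squarefree index $N$.
The Dirichlet series $\prod_p(1+\varphi(p)p^{-s})$ is the Riemann zeta function at $s-d+1$ times a series that converges absolutely for $\operatorname{Re}s>d-\frac12$ and is positive at $s=d$.
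Hence the number of these lattices of index at most $R$ is asymptotic to a positive multiple of $R^d$.
The number of all lattices of index at most $R$ is $O_d(R^d)$, by the Hermite normal form.
\end{proof}

\section{Conclusion}
For period lattices in general position, inversion symmetry forces the spectral edges to be attained at isolated points in every dimension.
A generic choice of the $d$ amplitudes then gives all conclusions of the spectral edges conjecture, with exactly $\nu(N,d)$ stationary states modulo $G$.
Without symmetry, the Bloch variety is normal for $d\geq3$ and the Fermi varieties are normal for $d\geq4$.

Three questions are not settled here.
We do not prove Theorems A and B for potentials without a center of symmetry, where left and right eigenvectors may acquire disjoint supports at infinity.
We do not know for which lattices the isotropic pair $((1,\dotsc,1),0)$ is good.
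Finally, proper rectangular sublattices violate (G1) when $d\geq2$, so our theorems do not apply to them.

\end{document}
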